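\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Polynomial systems supported on few parallel lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the number of positive solutions of a system of $n$ polynomials whose support has $n+j+k$ points lying on $n+j$ parallel lines. The points may be placed arbitrarily along the lines. The exponent in our bound is linear in $k$, while in the bounds of Khovanskii and of Bihan and Sottile it is quadratic. For fixed $n$ and $j$ the bound is polynomial in $k$. The exponent stays linear in $k$ when one equation is allowed an arbitrary support. When the points form arithmetic progressions with a common difference, the maximum has order exactly $kn^j$ for fixed $j$.
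\end{abstract}
\maketitle

\section*{Introduction}

Khovanskii~\cite{Kh} showed that the number of non-degenerate positive solutions of a real polynomial system is bounded in terms of its number of monomials. For $n$ equations in $n$ variables with $n+c+1$ monomials, Bihan and Sottile~\cite{BS} improved his bound to
\[
   \frac{e^2+3}{4}\,2^{\binom c2}\,n^c ,
\]
and Wang and Wang~\cite{WW} recently lowered the leading constant to $3/2$ for $n\ge2$. In the other direction, there are systems with $\binom{n+c}{n}$ positive solutions~\cite{Bi26,WW}. The two central questions are whether the quadratic exponent can be removed, and how the number of solutions grows with $c$ when $n$ is fixed.

Bertrand, Bihan, and Sottile~\cite{BBS} found much smaller bounds for \emph{near circuits}
\[
  \{0,\,w_0,\,2w_0,\dotsc,kw_0,\ w_1,\dotsc,w_n\},
\]
and suggested that other supports should admit comparable improvements. The dense fewnomials of Rusek, Shakalli, and Sottile~\cite{RSS} replace the progression by the lattice points of a dilated simplex. In both cases the gain comes from the many short integer relations among the exponents.

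We treat a class of supports that need not satisfy any integer relation. Let $\calA\subset\R^n$ be a finite set not contained in an affine hyperplane. Call $\calA$ \emph{ruled of type $(j,k)$}, where $j\ge0$ and $k\ge1$, if it has $n+j+k$ points and is partitioned into $n+j$ non-empty subsets, each lying on a line parallel to one fixed vector. We call these subsets its \emph{rulings}. A near circuit has type $(1,k)$. Any support with $n+c+1$ points has type $(c,1)$, since two of its points can be put in one ruling. The following summarizes the results of Sections~\ref{S:upper} and~\ref{S:sharp}.\medskip

\noindent{\bf Theorem.}
{\it Let $\calA$ be ruled of type $(j,k)$ and put $\Delta:=2^{\binom j2}(n+j)(n+j+1)^j$. A system with support $\calA$ has fewer than
\[
   \Bigl(\frac32\Bigr)^{j}\binom{\Delta+k}{k}
\]
non-degenerate positive solutions. If the rulings are arithmetic progressions with a common difference, then it has at most $(3/2)^j2^{\binom j2}(n+j+1)^jk$ of them. For $n\ge j\ge1$, some system of this last kind has more than $k(n/j)^j$.}\medskip

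The first bound is Descartes's bound when $n=1$ and $j=0$, and it is of Khovanskii's type when $k=1$. For a support with $t$ points it is $2^{O(t\log t)}$ if $j$ is bounded. It is $2^{O(t^{1+2\alpha})}$ if $j\le t^\alpha$ for a fixed $0<\alpha<1/2$. For fixed $n$ and $j$ it is a polynomial in $t$.

Theorem~\ref{T:free} allows one equation to have an arbitrary support. In two variables it says the following. If $f$ has $t$ terms whose exponents lie on $s$ parallel lines, and $g$ is any polynomial with $T$ terms, then $f=g=0$ has at most $2^{O(ts(s+\log T))}$ non-degenerate positive solutions. Koiran, Portier, and Tavenas obtained bounds when $f$ has small degree~\cite{KPTb}. The case $s=2$, in which $f=0$ can be solved for one variable, is essentially contained in their work~\cite{KPTa}.

These results fall short of answering the two central questions. For an arbitrary support we do not improve on~\cite{BS,WW}, and our general bound gains nothing once $j$ is comparable to $\sqrt k$.

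The tools are classical. Section~\ref{S:lift} is Khovanskii's argument with Rolle's theorem, and the treatment of an arbitrary last equation uses Wronskians as in~\cite{VP,KPTa,KPTb}. Our contribution is to stop Khovanskii's argument after $j$ steps. All variables but one then occur algebraically. A resultant eliminates them, and Descartes's rule handles the remaining $k$ exponents at once.

Section~\ref{S:basics} fixes notation and proves two lemmas about curves. In Section~\ref{S:lift} we compare a support with a lift of it to higher dimension, and in Section~\ref{S:elim} we compute an eliminant for the lift of a ruled support. Section~\ref{S:upper} contains the upper bounds and Section~\ref{S:sharp} the constructions.

\section{Basics on exponential sums}\label{S:basics}

We allow real exponents and write $x_i=e^{u_i}$, so that positive solutions become points $u\in\R^N$. For a finite set $\calB\subset\R^N$, let $\R[\calB]$ be the vector space spanned by the \emph{monomials} $e^{\langle b,u\rangle}$ with $b\in\calB$. Write $d\calB$ for the $d$-fold sumset $\calB+\dotsb+\calB$. The space $\R[\calB]$ is closed under partial derivatives, and
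\[
  \R[d\calB]\cdot\R[d'\calB]\ \subset\ \R[(d+d')\calB].
\]
A solution of $N$ equations in $\R^N$ is \emph{non-degenerate} if their Jacobian determinant does not vanish there. By the implicit function theorem, any finite set of non-degenerate solutions survives a small change of the coefficients and exponents.

Let $X(\calB;d_1,\dotsc,d_N)$ be the supremum of the number of non-degenerate solutions of $f_1=\dotsb=f_N=0$, over all $f_i\in\R[d_i\calB]$. Multiplying an equation by a monomial does not affect these solutions. Hence $X$ is non-decreasing in each $d_i$ and is unchanged when $\calB$ is translated.

We use Descartes's rule in the following form: if $\calE\subset\R$ is finite, then a non-zero element of $\R[\calE]$ has fewer than $|\calE|$ real zeroes.

\subsection{Curves}
Let $h_1,\dotsc,h_{N-1}$ be analytic functions on $\R^N$. Their common zero set $C$ is a \emph{regular curve} if their gradients are independent at every point of $C$. The vector field $\xi$ defined by
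\begin{equation}\label{E:xi}
   \xi h\ :=\ \det(\nabla h_1,\dotsc,\nabla h_{N-1},\nabla h)
\end{equation}
is then tangent to $C$ and nowhere zero on $C$. The non-degenerate solutions of $h_1=\dotsb=h_{N-1}=h=0$ are the simple zeroes of $h$ on $C$.

Regularity can be arranged by a small perturbation. Choose positive analytic functions $\mu_i$ and replace $h_i$ by $h_i-\epsilon_i\mu_i$, where $\epsilon$ is a small regular value of $(h_1/\mu_1,\dotsc,h_{N-1}/\mu_{N-1})$. Such an $\epsilon$ exists by Sard's theorem. We take $\mu_i$ to be a monomial of $\R[d\calB]$ if $h_i\in\R[d\calB]$, and $\mu_i=1$ if $h_i$ is affine, so that each equation keeps its form.

\begin{lemma}\label{L:isolated}
Let $h$ and $\mu>0$ be analytic on a regular curve $C$. If $h$ has at least $q$ isolated zeroes on $C$, then $h-\epsilon\mu$ has at least $q$ simple zeroes on $C$ for some real $\epsilon$.
\end{lemma}

\begin{proof}
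Near an isolated zero of order $r$ there is a local coordinate $\tau$ on $C$ in which $h/\mu=\pm\tau^r$. Let $\epsilon>0$ be small. Whatever the parity of $r$, the equations $h/\mu=\epsilon$ and $h/\mu=-\epsilon$ together have two solutions near this zero, both simple. One of the two equations therefore has at least $q$ simple solutions.
\end{proof}

\begin{lemma}\label{L:cut}
Suppose that $\calB$ affinely spans $\R^N$, and let $S$ be a finite subset of a regular curve $C$. There is a function $B\in\R[(N+1)\calB]$ which is negative on $S$ and has only simple zeroes on $C$, and for which $C\cap\{B\le0\}$ is compact.
\end{lemma}

\begin{proof}
Choose affinely independent $b_0,\dotsc,b_N\in\calB$ with sum $\sigma$. The vectors $(N+1)b_i-\sigma$ span $\R^N$ and add up to zero, so
\[
  \rho(u)\ :=\ \sum_{i=0}^N e^{\langle (N+1)b_i-\sigma,\,u\rangle}
\]
tends to infinity with $|u|$. Take $B:=e^{\langle\sigma,u\rangle}(\rho-R)$, where $R$ is a regular value of $\rho|_C$ exceeding the values of $\rho$ on $S$.
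\end{proof}

The set $C\cap\{B\le0\}$ is thus a finite disjoint union of circles and closed arcs. The number of arcs is half the number of zeroes of $B$ on $C$.

\section{Lifting a support}\label{S:lift}

A \emph{lift} of $\calA\subset\R^n$ is a finite set $\calB$ that affinely spans $\R^{n+j}$, together with a surjective linear map $\pi\colon\R^{n+j}\to\R^n$ such that $\pi(\calB)\supset\calA$. Khovanskii's method~\cite{Kh} bounds the number of solutions on $\calA$ by the number on any lift. We give the proof because we need to know the supports of the equations it produces.

\begin{prop}\label{P:lift}
Let $\calB\subset\R^{n+j}$ be a lift of $\calA$, and let $\delta$ be an integer with $\delta\ge d_1+\dotsb+d_n$ and $\delta\ge n+j+1$. Then
\[
  X(\calA;d_1,\dotsc,d_n)\ \le\ \Bigl(\frac32\Bigr)^j\,
  X(\calB;\,d_1,\dotsc,d_n,\ \delta,2\delta,\dotsc,2^{j-1}\delta).
\]
\end{prop}

\begin{proof}
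Put $N:=n+j$ and $d_{n+i}:=2^{i-1}\delta$. For $0\le r\le j$, consider systems in $\R^N$ consisting of $n+r$ equations $f_i=0$ with $f_i\in\R[d_i\calB]$, together with $j-r$ affine equations. Let $X_r$ be the supremum of their numbers of non-degenerate solutions.

The transpose of $\pi$ identifies $\R^n$ with a subspace of $\R^N$ of codimension $j$, and every element of $\R[d\calA]$ is the restriction of an element of $\R[d\calB]$. Thus $X(\calA;d_1,\dotsc,d_n)\le X_0$. Since $X_j=X(\calB;d_1,\dotsc,d_N)$, it suffices to prove that $X_r\le\frac32X_{r+1}$ for $r<j$.

Let $S$ be a finite set of non-degenerate solutions of a system counted by $X_r$, and let $\psi=0$ be one of its affine equations. After a small perturbation, the other $N-1$ equations define a regular curve $C$. Put $J:=\xi\psi$, with $\xi$ as in~\eqref{E:xi}. The gradients of the affine equations are constant, so
\[
  J\in\R[(d_1+\dotsb+d_{n+r})\calB],\qquad
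  d_1+\dotsb+d_{n+r}\ \le\ \delta+(2^r-1)\delta\ =\ d_{n+r+1}.
\]
By Lemma~\ref{L:isolated}, with $\mu$ a monomial, $J$ has at most $X_{r+1}$ isolated zeroes on $C$.

Let $B$ be given by Lemma~\ref{L:cut}. As $N+1\le d_{n+r+1}$, it has at most $X_{r+1}$ zeroes on $C$. Hence at most $X_{r+1}/2$ components of $C\cap\{B\le0\}$ are arcs.

Consider a component containing $q\ge1$ points of $S$. The function $J$ is non-zero at these points, so its zeroes on the component are isolated. By Rolle's theorem applied to $\psi$, there are at least $q$ such zeroes if the component is a circle, and at least $q-1$ if it is an arc. Summing over the components gives $|S|\le X_{r+1}+X_{r+1}/2$.
\end{proof}

\section{Elimination for ruled supports}\label{S:elim}

\subsection{The lift of a ruled support}\label{Sub:ruled}
Let $\calA$ be ruled of type $(j,k)$ in the direction $v$, and put $m:=n+j$. Choose points $w_0,\dotsc,w_{m-1}$, one in each ruling, and translate so that $w_0=0$. The rulings have the form $w_l+\calE_l\,v$, where $0\in\calE_l\subset\R$. The set $\calE:=\bigcup_l\calE_l$ satisfies $2\le|\calE|\le k+1$.

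Let $e_1,\dotsc,e_m$ be the standard basis of $\R^m$, put $e_0:=0$, and define
\begin{equation}\label{E:prism}
   \calB\ :=\ \{e_l+a\,e_m\ \mid\ 0\le l\le m-1,\ a\in\calE\}.
\end{equation}
Let $\pi(e_l):=w_l$ for $l<m$ and $\pi(e_m):=v$. Then $\pi(\calB)\supset\calA$, and $\pi$ is surjective because $\calA$ spans $\R^n$. Thus $\calB$ is a lift of $\calA$.

\subsection{The eliminant}

\begin{prop}\label{P:elim}
For the set $\calB$ of~\eqref{E:prism} and $\Delta:=m\,d_1\dotsb d_m$, we have
\[
  X(\calB;d_1,\dotsc,d_m)\ <\ |\Delta\calE|.
\]
\end{prop}

\begin{proof}
Let $S$ be a finite set of non-degenerate solutions of $f_1=\dotsb=f_m=0$, with $f_i\in\R[d_i\calB]$. On a small ball $U$ about this system in the space of coefficients, the points of $S$ remain distinct and non-degenerate, and they depend analytically on the coefficients.

We first show that the points of $S$ have distinct last coordinates on a dense open subset of $U$. Let $p\ne q$ be in $S$. As $\calB$ affinely spans $\R^m$, there are $h_i\in\R[d_i\calB]$ with $h_i(p)=1$ and $h_i(q)=0$. Replace $f_i$ by $f_i+\epsilon c_ih_i$. The solution $q$ does not move. The velocity of $p$ at $\epsilon=0$ is $-Df(p)^{-1}c$, which equals $e_m$ for a suitable vector $c$. The analytic function $p_m-q_m$ is therefore not identically zero on $U$, and the claim follows.

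Now put $z:=(1,e^{u_1},\dotsc,e^{u_{m-1}})$. The elements of $\R[d_i\calB]$ are exactly the functions $F_i(z;u_m)$, where $F_i$ is a form of degree $d_i$ in the $m$ variables $z$ whose coefficients are functions of $u_m$ in $\R[d_i\calE]$. The resultant of $m$ forms in $m$ variables vanishes precisely when they have a common non-zero complex root. It is homogeneous of degree $\prod_{l\ne i}d_l$ in the coefficients of the $i$th form~\cite[Ch.~13]{GKZ}. Since $\sum_i d_i\prod_{l\ne i}d_l=\Delta$, we obtain
\[
   R(u_m)\ :=\ \operatorname{Res}_z(F_1,\dotsc,F_m)\ \in\ \R[\Delta\calE].
\]
This function vanishes at the last coordinate of every solution.

The value $R(0)$ is a polynomial in the coefficients of the system. It is not the zero polynomial, because the forms $F_i(z;0)$ can be chosen arbitrarily. So $U$ contains a system for which $R$ is non-zero and has at least $|S|$ distinct real zeroes. Descartes's rule gives $|S|<|\Delta\calE|$.
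\end{proof}

\section{Upper bounds for ruled supports}\label{S:upper}

In this section $\calA$ is ruled of type $(j,k)$, and $m$ and $\calE$ are as in Section~\ref{Sub:ruled}.

\subsection{Systems with ruled support}

\begin{thm}\label{T:main}
Let $\delta$ be an integer with $\delta\ge d_1+\dotsb+d_n$ and $\delta\ge m+1$, and put $\Delta:=2^{\binom j2}\,m\,\delta^j\,d_1\dotsb d_n$. Then
\[
  X(\calA;d_1,\dotsc,d_n)\ <\ \Bigl(\frac32\Bigr)^j\,|\Delta\calE|
   \ \le\ \Bigl(\frac32\Bigr)^j\binom{\Delta+k}{k}.
\]
\end{thm}

\begin{proof}
Apply Proposition~\ref{P:lift} to the lift~\eqref{E:prism}, and then Proposition~\ref{P:elim}. The product of the $j$ new degrees is $2^{\binom j2}\delta^j$. The second inequality holds because a set with at most $k+1$ elements has at most $\binom{\Delta+k}{k}$ multisets of size $\Delta$.
\end{proof}

Taking every $d_i=1$ and $\delta=m+1$ gives the first bound stated in the Introduction. The binomial coefficient is at most $(\Delta+1)^k$ and at most $(k+1)^\Delta$, and in this case $\Delta+1\le2^{\binom j2}(m+1)^{j+1}$. This proves the following.

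\begin{cor}\label{C:main}
A system with support $\calA$ has fewer than
\[
   2^{\,j+k\binom j2}\,(n+j+1)^{k(j+1)}
\]
non-degenerate positive solutions. For fixed $n$ and $j$, their number is bounded by a polynomial in $k$.
\end{cor}

\subsection{An arbitrary last equation}
We use a theorem of P\'olya~\cite{Po}. Let $\mu_1,\dotsc,\mu_T$ be smooth functions on an interval, and suppose that none of the Wronskians $W(\mu_1,\dotsc,\mu_i)$, for $1\le i\le T$, has a zero there. Then every non-trivial linear combination of $\mu_1,\dotsc,\mu_T$ has at most $T-1$ zeroes on the interval.

\begin{thm}\label{T:free}
Let $n\ge2$. Suppose that $f_1,\dotsc,f_{n-1}$ have support $\calA$ and that $g$ has $T\ge2$ terms with arbitrary real exponents. Put $\Delta_T:=2^{\binom j2}\,m\,(2mT^2)^{j+1}$. Then $f_1=\dotsb=f_{n-1}=g=0$ has fewer than
\[
   T^2\Bigl(\frac32\Bigr)^j\binom{\Delta_T+k}{k}
\]
non-degenerate positive solutions.
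\end{thm}

\begin{proof}
Put $d:=nT^2$ and $Y:=X(\calA;1,\dotsc,1,d)$. Theorem~\ref{T:main} with $\delta=2mT^2$ gives $Y<(3/2)^j\binom{\Delta_T+k}{k}$. It therefore suffices to show that $|S|\le T^2Y$ for every finite set $S$ of non-degenerate solutions.

After a perturbation, $f_1,\dotsc,f_{n-1}$ define a regular curve $C\subset\R^n$. Lemma~\ref{L:cut}, applied to $\calA$, gives a compact set $C':=C\cap\{B\le0\}$ with $S$ in its relative interior. As $n+1\le d$, at most $Y/2$ components of $C'$ are arcs.

Let $\mu_l=e^{\langle b_l,u\rangle}$, for $1\le l\le T$, be the monomials of $g$, and set
\[
   W_i\ :=\ \det\bigl(\xi^{\,r-1}\mu_l\bigr)_{1\le r,l\le i}.
\]
The coefficients of $\xi$ lie in $\R[(n-1)\calA]$. By induction, $\xi^r\mu_l\in\mu_l\cdot\R[r(n-1)\calA]$, and so
\[
   W_i\ \in\ \mu_1\dotsb\mu_i\cdot\R\bigl[{\textstyle\binom i2}(n-1)\calA\bigr].
\]
Since $\binom i2(n-1)\le d$, Lemma~\ref{L:isolated} shows that $W_i$ has at most $Y$ isolated zeroes on $C$.

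We may assume that no $W_i$ vanishes identically on a component of $C'$. To see this, fix a point $p$ on each component. The value $W_i(p)$ is an analytic function of the exponents $b_1,\dotsc,b_T$. Choose a linear function $h=\langle b,u\rangle$ with $\xi h(p)\ne0$. When $b_l=(l-1)b$, the Wronskian $W_i$ is a non-zero constant times $(e^h\,\xi h)^{\binom i2}$, which does not vanish at $p$. So this analytic function is not identically zero. A small change of the exponents of $g$ then makes all the finitely many values $W_i(p)$ non-zero. It leaves $C'$ unchanged and moves $S$ slightly within $C'$.

The function $W_1=\mu_1$ has no zeroes, and $W_2,\dotsc,W_T$ together have $q\le(T-1)Y$ zeroes on $C'$. Each circle in $C'$ contains one of them, since
\[
  W_2\ =\ \mu_1\mu_2\cdot\xi\langle b_2-b_1,u\rangle
\]
vanishes where $\langle b_2-b_1,u\rangle$ is largest on the circle. Removing these $q$ points and the endpoints of the arcs leaves at most $q+Y/2$ open intervals. Parametrize each by the flow of $\xi$. By P\'olya's theorem, $g$ has at most $T-1$ zeroes on each interval. Therefore
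\[
  |S|\ \le\ q+(T-1)\Bigl(q+\frac Y2\Bigr)\ \le\ (T-1)\Bigl(T+\frac12\Bigr)Y\ \le\ T^2Y. \qedhere
\]
\end{proof}

\begin{cor}
Let $f$ be a polynomial in two variables with $t$ terms whose exponents lie on $s\ge2$ parallel lines, and let $g$ have $T\ge2$ terms. Then $f=g=0$ has at most $2^{O(ts(s+\log T))}$ non-degenerate positive solutions, with an absolute implied constant.
\end{cor}

\begin{proof}
Enlarge the support of $f$, if necessary, so that every line contains a point and some line contains two. It is then ruled of type $(s-2,k)$ with $1\le k\le t$. Apply Theorem~\ref{T:free} and the inequality $\binom{\Delta_T+k}{k}\le(\Delta_T+1)^t$.
\end{proof}

\section{Constructions and sharp orders of growth}\label{S:sharp}

A ruled support is \emph{segmented} if its rulings are arithmetic progressions with a common difference $v$. We may then take $\calE_l=\{0,1,\dotsc,k_l\}$, where $\sum_l k_l=k$. Near circuits are segmented. The next lemma concerns near circuits with real exponents, and its case $k=1$ is due to Bihan~\cite{Bi07}.

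\begin{lemma}\label{L:construct}
For all $n,k\ge1$, some system with segmented support of type $(1,k)$ in $\R^n$ has at least $nk+1$ non-degenerate positive solutions.
\end{lemma}

\begin{proof}
Let $P_r$ be the Chebyshev polynomial of degree $r$, and put $p(x):=P_k(x-2)$. The composition $P_n(p(x))=P_{nk}(x-2)$ takes the values $\pm1$ alternately at points $1=x_1<\dotsb<x_{nk+1}=3$, starting with $(-1)^{nk}$. Put $\nu:=(-1)^{nk}/2$. Since $|\nu|\log3<1$, the function
\[
   h(x)\ :=\ P_n(p(x))+\nu\log x
\]
has the same signs at these points. At a sufficiently small $x_0\in(0,1)$ its sign is opposite to that of $h(1)$.

Write $P_n(y)=\sum_{r=0}^n c_ry^r$. For $\epsilon>0$, let $\lambda_1,\dotsc,\lambda_n$ solve the Vandermonde system
\[
   \sum_{i=1}^n\lambda_i\,i^r\ =\ (-1)^{r-1}\,r\,c_r\,\epsilon^{-r},\qquad r=1,\dotsc,n.
\]
Then $\lambda_i=O(\epsilon^{-n})$. Expanding the logarithm gives
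\[
  c_0+\sum_{i=1}^n\lambda_i\log(1+i\epsilon y)\ =\ P_n(y)+O(\epsilon),
\]
uniformly for bounded $y$. Put $g_i:=1+i\epsilon p$. For small $\epsilon$ each $g_i$ is positive on $[x_0,3]$, and
\[
  \phi(x)\ :=\ c_0+\nu\log x+\sum_{i=1}^n\lambda_i\log g_i(x)
\]
alternates in sign at $x_0,\dotsc,x_{nk+1}$. Perturb the $\lambda_i$ so that $\lambda_n\ne0$ and the point
\[
   w\ :=\ -(\lambda_1,\dotsc,\lambda_{n-1},\nu)/\lambda_n
\]
is not in $\Z^n$. Then perturb $c_0$ so that the zeroes of $\phi$ in $[x_0,3]$ are simple. There are at least $nk+1$ of them.

Consider the system in $(y_1,\dotsc,y_{n-1},x)$ given by
\[
   y_i\ =\ g_i(x)\quad(1\le i<n),\qquad
   e^{-c_0/\lambda_n}\,(y,x)^w\ =\ g_n(x).
\]
Its support $\{0,e_n,\dotsc,ke_n,\ e_1,\dotsc,e_{n-1},\ w\}$ is segmented of type $(1,k)$. Eliminating the $y_i$ turns the last equation into $g_n\cdot(e^{-\phi/\lambda_n}-1)=0$. Each simple zero of $\phi$ in $[x_0,3]$ thus gives a non-degenerate positive solution.
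\end{proof}

\begin{thm}\label{T:segments}
Let $n\ge j\ge1$ and $k\ge1$. The maximal number $M$ of non-degenerate positive solutions of a system with segmented support of type $(j,k)$ in $\R^n$ satisfies
\[
   k\Bigl(\frac nj\Bigr)^j\ <\ M\ \le\ \Bigl(\frac32\Bigr)^j\,2^{\binom j2}(n+j+1)^j\,k .
\]
In particular, $M$ has order $kn^j$ for fixed $j$, uniformly in $n$ and $k$.
\end{thm}

\begin{proof}
For the upper bound we use the smaller lift
\[
  \calB'\ :=\ \{e_l+a\,e_m\ \mid\ 0\le l\le m-1,\ a=0,\dotsc,k_l\}\ \subset\ \Z^m .
\]
Its convex hull is the region over the standard $(m-1)$-simplex lying under an affine function with mean value $k/m$. Its volume is therefore $k/m!$. Bernstein's theorem~\cite{Be} bounds the number of isolated solutions in the complex torus by the normalized mixed volume of the Newton polytopes. Thus $X(\calB';d_1,\dotsc,d_m)\le k\,d_1\dotsb d_m$. Now apply Proposition~\ref{P:lift} with $d_1=\dotsb=d_n=1$ and $\delta=m+1$.

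For the lower bound we take a product of systems, as in~\cite{BRS}. Put $n_2=\dotsb=n_j:=\lfloor n/j\rfloor$ and $n_1:=n-(j-1)\lfloor n/j\rfloor$, so that $n_1\ge n/j$. In disjoint sets of variables, take the systems constructed in Lemma~\ref{L:construct} for the pairs $(n_1,k),(n_2,1),\dotsc,(n_j,1)$. Their supports meet only at the origin.

Keep the $n_1+1$ rulings of the first support. For $i\ge2$, make each of the $n_i+1$ non-zero points of the $i$th support a ruling by itself. The union is then segmented of type $(j,k)$. The combined system has at least
\[
   (n_1k+1)(n_2+1)\dotsb(n_j+1)\ >\ k(n/j)^j
\]
non-degenerate positive solutions.
\end{proof}

For segmented supports and fixed $j$, the number of solutions is thus polynomial in $n$ and $k$ together. A recent theorem of Frijio shows that this fails for general ruled supports. The requirement that $n$ be fixed in the last assertion of Corollary~\ref{C:main} is therefore necessary.

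\begin{rem}
By~\cite[Cor.~5.2]{Fr}, there are polynomials $\sum_{i=1}^q\prod_{l=1}^rQ_{il}(x)$ of arbitrarily large degree $D$ with $D$ distinct positive roots, in which each $Q_{il}$ has at most $t$ terms and $qrt=D^{o(1)}$. Write $Q_{il}=Q_{il}^+-Q_{il}^-$, where $Q_{il}^\pm$ are non-zero polynomials with non-negative coefficients and at most $t$ terms. Put $y_{i0}^+:=1$ and $y_{i0}^-:=0$, and consider the system
\[
   y_{il}^{\pm}\ =\ Q_{il}^+(x)\,y_{i,l-1}^{\pm}+Q_{il}^-(x)\,y_{i,l-1}^{\mp},
   \qquad \sum_{i=1}^q\bigl(y_{ir}^+-y_{ir}^-\bigr)\ =\ 0
\]
in $n=2qr+1$ variables. For $x>0$ the first equations determine positive values of the $y_{il}^\pm$, and $y_{ir}^+-y_{ir}^-=\prod_lQ_{il}(x)$. The system therefore has $D$ non-degenerate positive solutions. It is affine in the variables $y_{il}^\pm$, so its support lies on $n$ parallel lines, and this support has $D^{o(1)}$ points. Even for $j=0$, no bound is polynomial in $|\calA|$ uniformly in $n$.
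\end{rem}

\end{document}
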